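\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\HN}{\mathcal H^{N-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Copolymer-homopolymer blends: existence and connectedness of global minimisers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Gennip and Peletier showed that, on the real line, the sharp-interface energy of a diblock copolymer-homopolymer blend has a global minimiser with connected support, and that a disconnected minimiser can occur only if the surface tension between the homopolymer and one of the blocks vanishes. We prove both statements in $\R^N$ for every $N\ge2$, every mass, and all the surface tensions allowed in their theorem.

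If the three surface tensions are positive, then the minimal energy is strictly subadditive in the mass, every minimiser is a single bounded macrodomain, and minimising sequences are compact up to translations. No strict triangle inequality is assumed.\\[2\jot]
\textbf{Keywords:} block copolymers, copolymer-homopolymer blends, macrodomains, strict subadditivity, screening, obstacle problem\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49Q20, 35R35, 82D60
\end{abstract}

\section{Introduction}
\subsection{The model}

The subject of this paper is the energy
\begin{equation}\label{eq:F}
F_1(u,v)=c_0\int_{\R^N}|\nabla(u+v)|+c_u\int_{\R^N}|\nabla u|+c_v\int_{\R^N}|\nabla v|+\|u-v\|_{H^{-1}(\R^N)}^2,
\end{equation}
with $c_0,c_u,c_v\ge0$, on the set
\[
K_1:=\Bigl\{(u,v)\in BV(\R^N;\{0,1\})^2:\ uv=0,\ \int u=\int v\Bigr\}.
\]
Van Gennip and Peletier~\cite{GP} studied it as a sharp-interface form of a density functional theory for blends~\cite{CR}. The functions $u$ and $v$ mark the regions filled by the two blocks, U and V, of a copolymer. A homopolymer, the phase $0$, fills the rest of space. The three kinds of interface carry the surface tensions
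\[
d_{u0}=c_u+c_0,\qquad d_{v0}=c_v+c_0,\qquad d_{uv}=c_u+c_v,
\]
and the signs of the $c_i$ express the triangle inequalities between these numbers. The last term in~\eqref{eq:F} is the Coulomb energy of the charge density $u-v$. We write
\[
E(M):=\inf\Bigl\{F_1(u,v):(u,v)\in K_1,\ \int u=M\Bigr\}.
\]
A \emph{minimiser} always means a global minimiser for this problem.

\subsection{Macrodomains}

A \emph{macrodomain} is a connected component of $\supp(u+v)$. The most basic question about a blend is whether the copolymer gathers in one macrodomain or disperses into several. In the liquid drop model, where all charges have the same sign, large masses break up. Here both signs are present, and it is not evident which tendency wins.

For $N=1$ and $d_{uv}>0$ the answer is given by \cite[Theorem~3.7]{GP}: there is always a minimiser with a single macrodomain, and minimisers with several macrodomains require $d_{u0}=0$ or $d_{v0}=0$. The proof uses the ordering of blocks along the line, and \cite[Remark~3.10]{GP} observes that it does not give existence in $\R^N$ for $N\ge2$.

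\subsection{Results: global minimisers in $\R^N$ under constrained mass}

Our main result, Theorem~\ref{th:main}, carries this answer over to all dimensions, with no condition on the mass and no further condition on the coefficients.

\subsubsection{Existence of a connected minimiser}
If $d_{uv}>0$, then for every $N\ge2$ and $M>0$ there is a minimiser with connected support, and all minimisers have compact support. If $d_{uv}=0$ there is no minimiser. The plane needs a separate argument, because there the potential of a configuration of finite energy is not bounded a priori.

\subsubsection{Characterisation of disconnected minimisers}
A minimiser of mass $M$ with several macrodomains exists if and only if $E(M)=E(M_1)+E(M_2)$ for some positive $M_1,M_2$ with sum $M$. In that event every minimiser of mass $M_1$ or $M_2$ is perfectly screened: it creates no field in its exterior. The reason is that the interaction of two bodies is a harmonic function of their relative position, as in Earnshaw's theorem.

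\subsubsection{Strict subadditivity}
If $d_{u0}$, $d_{v0}$ and $d_{uv}$ are all positive, then
\begin{equation}\label{eq:strict}
E(M_1+M_2)<E(M_1)+E(M_2)\qquad\text{for all }M_1,M_2>0,
\end{equation}
and therefore every minimiser is connected.

For $c_0>0$ we obtain~\eqref{eq:strict} by bringing two screened bodies into contact. The difficult case is $c_0=0$, that is, $d_{uv}=d_{u0}+d_{v0}$. Then nothing is gained when a body coated with U touches a body coated with V. We show that each coating is a closed surface of constant mean curvature. A virial identity then gives two incompatible inequalities between the Lagrange multipliers.

\subsection{Related work}

In three dimensions Bonacini and Kn\"upfer~\cite{BK} proved existence and regularity of minimisers for this model and characterised the minimisers of small mass. Bare existence for $N=3$ is thus not a contribution of this paper. Du, Scott and Xu \cite[Section~1.2]{DSX} review these results for $c_0=c_v=0$, where minimisers are known to be bounded and to have finitely many components, and they record the extension to other dimensions as expected. We know of no earlier proof of connectedness or of~\eqref{eq:strict} for general masses in any dimension $N\ge2$. The recent proofs of the optimality of lamellae~\cite{Reg,Cal} concern the melt $u+v\equiv1$ and are not used here.

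Several of our tools are borrowed. Translating macrodomains until they touch is the idea of~\cite{GP}, and is also familiar from isoperimetric clusters. The compactness argument follows the scheme of generalised minimisers~\cite{FL,KMN}, and gluing by means of Newton's theorem is a classical device for Coulomb systems. The optimal screening of a given charge was identified with an obstacle problem by Bonacini, Kn\"upfer and R\"oger~\cite{BKR}; we add a perimeter bound by the argument of Crandall and Tartar~\cite{CT}. Appendix~\ref{app} combines the partial hodograph transform~\cite{KN} with Angenent's parameter trick~\cite{Ang}.

\section{Preliminary definitions}
\subsection{Problem setting}

Throughout, $N\ge2$. We write $P$ for the perimeter, $\partial^*$ for the reduced boundary, and $G$ for the fundamental solution of $-\Delta$.

\begin{definition}
A \emph{configuration} is a pair $\cA=(u,v)=(1_U,1_V)$, where $U$ and $V$ are disjoint sets of finite measure and finite perimeter. We put
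\[
W=U\cup V,\qquad f=u-v,\qquad q=\int f,\qquad \supp\cA=\supp(u+v),\qquad \cA^t=\cA(\cdot-t),
\]
and add a subscript $\cA$ when needed. If $q=0$, then $\cA$ is \emph{neutral} and has \emph{mass} $|U|$.
\end{definition}

Let $S_{kl}$ be the common reduced boundary of the phases $k$ and $l$. For every configuration we set $F(\cA):=\PP(\cA)+\DD(f)$, where
\begin{gather*}
\PP(\cA):=c_0P(W)+c_uP(U)+c_vP(V)=\sum_{kl\in\{u0,v0,uv\}}d_{kl}\HN(S_{kl}),\\
\DD(f):=\sup_{\psi\in C_c^\infty}\int\bigl(2f\psi-|\nabla\psi|^2\bigr)=\inf\Bigl\{\int|Y|^2:\Div Y=f\Bigr\}.
\end{gather*}
Thus $K_1$ is the set of neutral configurations, and $F=F_1$ on $K_1$. The interfacial energy in a set $O$ is denoted by $\PP(\cA;O)$.

We recall some standard facts. If $\DD(f)<\infty$, the optimal field is $-\nabla\phi$, where $\nabla\phi$ is an $L^2$-limit of gradients of test functions. The \emph{potential} $\phi$ solves $-\Delta\phi=f$ and is locally in $W^{2,p}\cap C^{1,\alpha}$ for all $p<\infty$ and $\alpha<1$. For $N\ge3$ we take $\phi=G*f$, which is bounded. For $N=2$, logarithmic cut-offs show that $\DD(f)<\infty$ forces $q=0$. For compactly supported $\cA$ we always write $\phi_\cA=G*f_\cA$. If $g$ is bounded with compact support, and $\int g=0$ in case $N=2$, then
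\begin{equation}\label{eq:expand}
\DD(f+g)=\DD(f)+2\int\phi g+\int g\,G*g .
\end{equation}
For $|g|\le2$ the last term is $o(\|g\|_{L^1})$ as $\|g\|_{L^1}\to0$, provided that for $N=2$ the support of $g$ stays in a fixed ball.

The \emph{interaction} of two compactly supported configurations is the continuous function
\[
I(t):=2\int\phi_\cA\, f_{\cB^t}.
\]
On the set of $t$ for which $\cA$ and $\cB^t$ have disjoint supports, $I$ is harmonic and $F(\cA+\cB^t)-I(t)$ is constant. The constant is $F(\cA)+F(\cB)$ if $N\ge3$ or if both configurations are neutral. By Newton's theorem,
\begin{equation}\label{eq:newton}
\text{the mean of $I$ over $\{|t|=R\}$ equals }2q_\cA q_\cB\,G(R)\text{ for large }R.
\end{equation}

\begin{definition}
The \emph{exterior} $O_\cA$ of a compactly supported configuration is the unbounded component of $\R^N\setminus\supp\cA$. We call $\cA$ \emph{screened} if it is neutral and $\phi_\cA=0$ in $O_\cA$.
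\end{definition}

We shall use the following criterion:
\begin{equation}\label{eq:crit}
\text{if $D^2\phi_\cA=0$ on a subset of $O_\cA$ of positive measure, then $\cA$ is screened.}
\end{equation}
Indeed, $\nabla\phi_\cA$ is then constant in $O_\cA$ by analyticity, and the constant is zero by decay. The flux through a large sphere gives $q_\cA=0$, and so $\phi_\cA$ tends to zero at infinity, also for $N=2$.

\subsection{The role of the surface tensions}

If $d_{uv}=0$, then $F=c_0P(W)+\DD(f)$. Finely laminated balls show that $E(M)$ is $c_0$ times the perimeter of a ball of volume $2M$. This value is not attained, because $\DD(f)>0$.

From now on $d_{uv}>0$, and by symmetry we assume $c_u\ge c_v$, so that $c_u>0$. There are two cases. In the \emph{non-degenerate} case all three $d_{kl}$ are positive, and the measure $\PP(\cA;\cdot)$ is comparable to $|\nabla u|+|\nabla v|$. In the \emph{degenerate} case $c_0=c_v=0$, and $\PP=c_uP(U)$ gives no control of $V$. The next lemma restores this control.

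\begin{lemma}\label{lem:obstacle}
To each set $U$ of finite measure one can assign a number $\DD_0(U)$ and a set $\hat U\supset U$ with $|\hat U|=2|U|$, such that:
\begin{enumerate}
\item $\DD(1_U-1_V)\ge\DD_0(U)$ for every $V$ of finite measure disjoint from $U$, with equality exactly when $V=\hat U\setminus U$;
\item $\DD_0$ is non-decreasing with respect to inclusion, and $\hat U$ is bounded if $U$ is;
\item $P(\hat U)\le2P(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\DD_0(U)$ be the supremum of
\[
J_U(\psi):=\int\bigl(4u\psi-2\psi-|\nabla\psi|^2\bigr)\qquad\text{over }0\le\psi\in H^1\cap L^1 .
\]
It is non-decreasing in $U$. Nash's inequality gives $\int u\psi\le\frac14\|\psi\|_{L^1}+C\|\nabla\psi\|_{L^2}$, so there is a maximiser $\psi$, which is unique by strict concavity. By the regularity theory for variational inequalities \cite[Chapter~IV]{KS}, $\psi\in W^{2,p}_{\rm loc}$ and $-\Delta\psi\ge2u-1$, with equality on $\hat U:=\{\psi>0\}$. Almost everywhere outside $\hat U$ we have $\Delta\psi=0$, and hence $u=0$. Therefore $U\subset\hat U$ and $-\Delta\psi=2u-1_{\hat U}$. Since $\psi\in L^1$, testing with cut-offs gives $|\hat U|=2|U|$.

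If $v\le1-u$, then
\[
\DD(u-v)\ge\int\bigl(2(u-v)\psi-|\nabla\psi|^2\bigr)\ge J_U(\psi).
\]
The first inequality is an equality exactly when $-\Delta\psi=u-v$, that is, when $V=\hat U\setminus U$. In that case so is the second. This proves part~1.

If $U\subset U'$, with maximisers $\psi$ and $\psi'$, then
$J_U(\min(\psi,\psi'))+J_{U'}(\max(\psi,\psi'))\ge J_U(\psi)+J_{U'}(\psi')$.
By uniqueness $\psi\le\psi'$, so $U\mapsto\hat U$ preserves inclusion. If $U$ is a ball, then $\psi$ is radially non-increasing by rearrangement, and $\hat U$ is a ball. Part~2 follows.

Finally, for any $U$ and $U'$,
\[
|\hat U\setminus\widehat{U'}|\le|\widehat{U\cup U'}|-|\widehat{U'}|=2|U\setminus U'| .
\]
Take $U'=U+se$, divide by $s$, let $s\downarrow0$, and average over unit vectors $e$. This gives part~3.
\end{proof}

\section{Global minimisers in higher dimensions}

\begin{theorem}\label{th:main}
Let $N\ge2$, let $c_0,c_u,c_v\ge0$ with $d_{uv}>0$, and let $M>0$.
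\begin{enumerate}
\item There is a minimiser of mass $M$ for which $\supp(u+v)$ is connected. Every minimiser has compact support.
\item There is a minimiser of mass $M$ with disconnected support if and only if
\begin{equation}\label{eq:add}
E(M)=E(M_1)+E(M_2),\qquad M=M_1+M_2,
\end{equation}
for some $M_1,M_2>0$. In that case all minimisers of mass $M_1$ or $M_2$ are screened.
\item If $d_{u0}>0$ and $d_{v0}>0$, then~\eqref{eq:strict} holds. Every minimiser has connected support, and every minimising sequence has a subsequence which, after translations, converges in $L^1$ to a minimiser.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are proved in this section and part 3 in Section~\ref{sec:strict}.

\subsection{Split configurations}

We first allow the copolymer to be divided into pieces that do not interact.

\begin{definition}
A \emph{split configuration} of mass $M$ is a sequence $(\cA_i)$ of configurations, its \emph{members}, with $\sum|U_i|=\sum|V_i|=M$. Its energy is $\sum F(\cA_i)$. The infimum of this energy is $E^*(M)$, and a split configuration that attains it is a \emph{split minimiser}.
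\end{definition}

One may view $(\cA_i)$ as a configuration on $\R^N\times\N$, the sheets being infinitely far apart. Clearly $E^*\le E<\infty$ and $E^*$ is subadditive. A dilation that multiplies volumes by $\theta\ge1$ multiplies the energy by at most $\theta^2$. This and the isoperimetric inequality give, for $0<m<M$,
\begin{equation}\label{eq:scale}
E^*(M)-E^*(M-m)\le\frac{2m}{M}E^*(M),\qquad E^*(m)\ge c\,m^{(N-1)/N}.
\end{equation}
Hence there is $m_0(M)>0$ such that
\begin{equation}\label{eq:small}
E^*(M)<E^*(M-m)+E^*(m)\qquad\text{for }0<m<m_0(M).
\end{equation}
For $N=2$ each member of a split minimiser is neutral. It is therefore, taken alone, a split minimiser for its own mass.

\begin{lemma}\label{lem:compact}
A split minimiser exists for every $M>0$.
\end{lemma}

\begin{proof}
Take a minimising sequence, indexed by $n$. In the degenerate case replace $V$ by $\hat U\setminus U$ in each member. In both cases the total perimeters of the U- and V-phases are now bounded.

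Tile $\R^N\times\N$ by unit cubes. List those that carry mass as $Q_1^n,Q_2^n,\dots$, adding empty cubes if the list is finite, in such a way that $m_j^n:=|W^n\cap Q^n_j|$ is non-increasing in $j$. The Sobolev inequality in a cube gives $\sum_j(m^n_j)^{(N-1)/N}\le C$. Since $m^n_j\le2M/j$,
\begin{equation}\label{eq:tail}
\sum_{j>J}m_j^n\le CJ^{-1/N}.
\end{equation}
Along a subsequence, for all $j$ and $k$ the distance between $Q_j^n$ and $Q_k^n$ either stays bounded or tends to infinity. The first alternative is an equivalence relation on the indices. Pick one index in each class and translate its cube to the origin. Along a further subsequence the translates converge in $L^1_{\rm loc}$ to configurations $\cA_i$, one for each class. The translated optimal fields converge weakly in $L^2$ to fields with divergence $f_{\cA_i}$.

By~\eqref{eq:tail} no volume is lost, so $(\cA_i)$ has mass $M$. Balls of any fixed radius around finitely many inequivalent cubes are eventually disjoint. Lower semicontinuity in these balls gives $\sum F(\cA_i)\le E^*(M)$.
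\end{proof}

\subsection{Stationarity}

\begin{lemma}\label{lem:var}
Let $\cA$ be a non-zero member of a split minimiser and let $R>0$. There are $\Lambda,r_0,c>0$ for which the following holds.
\begin{enumerate}
\item If $\cA'$ differs from $\cA$ only in a ball $B_{r_0}(x)$ with $|x|\le R$, then
\begin{equation}\label{eq:almost}
\PP(\cA)\le\PP(\cA')+\Lambda\|\cA-\cA'\|_{L^1}.
\end{equation}
\item In the non-degenerate case,
\begin{equation}\label{eq:density}
|W\cap B_r(x)|\ge cr^N\qquad\text{for }x\in\supp\cA,\ |x|\le R,\ r\le r_0 .
\end{equation}
\end{enumerate}
For $N\ge3$ the constants depend neither on $R$ nor on the member. Moreover, if $\cA$ is the only non-zero member, there are unique numbers $\lambda_u,\lambda_v$ such that for all $X\in C_c^\infty(\R^N;\R^N)$
\begin{equation}\label{eq:EL}
\sum_{kl}d_{kl}\int_{S_{kl}}\Div_\tau X\,d\HN=\int u\Div\bigl((\lambda_u-2\phi)X\bigr)+\int v\Div\bigl((\lambda_v+2\phi)X\bigr).
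\end{equation}
Here $\Div_\tau$ is the tangential divergence.
\end{lemma}

\begin{proof}
For $N\ge3$ we work with the whole split minimiser on $\R^N\times\N$; for $N=2$ we work with $\cA$ alone. The measures $\nabla u$ and $\nabla v$ are linearly independent. So there are smooth compactly supported fields $X_1,X_2$ for which the vectors $(\int u\Div X_j,\int v\Div X_j)$ span $\R^2$. Put $T_s=\mathrm{id}+s_1X_1+s_2X_2$.

In part~1 we may assume $\PP(\cA')\le\PP(\cA)$. The number $\delta=\|\cA-\cA'\|_{L^1}$ is small if $r_0$ is. The volumes of the images of the two phases under $T_s$ are polynomials in $s$, and their coefficients change by $O(\delta)$ when $\cA$ is replaced by $\cA'$. By the inverse function theorem some $s$ with $|s|\le C\delta$ restores both volumes. Applying $T_s$ raises the interfacial energy by at most $C\delta$. The total change of the charge density has $L^1$-norm at most $C\delta$, so by~\eqref{eq:expand} the Coulomb energy also rises by at most $C\delta$. Minimality gives~\eqref{eq:almost}. The position of the ball enters only through~\eqref{eq:expand}, and only for $N=2$.

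For part~2 let $m(r)=|W\cap B_r(x)|$. Emptying $B_r(x)$ gives $\PP(\cA;B_r(x))\le Cm'(r)+\Lambda m(r)$ for a.e.\ $r<r_0$. By the isoperimetric inequality, $m^{(N-1)/N}\le Cm'$ after decreasing $r_0$. Integration yields~\eqref{eq:density}.

Finally, deform by $\mathrm{id}+\epsilon X+s_1(\epsilon)X_1+s_2(\epsilon)X_2$, with $s(\epsilon)$ chosen to preserve both volumes. Differentiating the energy at $\epsilon=0$ with the help of~\eqref{eq:expand} gives~\eqref{eq:EL}. Testing with $X_1$ and $X_2$ shows that the multipliers are unique.
\end{proof}

If the support is compact we may take $X=x$ in~\eqref{eq:EL}. Symmetrising the double integral gives $\int f\,x\cdot\nabla\phi=\frac{2-N}2\DD(f)$, and we obtain the virial identity
\begin{equation}\label{eq:virial}
(N-1)\PP(\cA)+(N+2)\DD(f)=N(\lambda_u+\lambda_v)M .
\end{equation}

\subsection{Existence}

\begin{lemma}\label{lem:bounded}
A split minimiser has finitely many non-zero members, and each has compact support.
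\end{lemma}

\begin{proof}
\textbf{The degenerate case.} By Lemma~\ref{lem:obstacle}, $V_i=\hat U_i\setminus U_i$ for all $i$. Remove a small ball $B_r(x)$ from $U_i$, let $m(r)$ be the volume removed, and screen the remaining set optimally. This does not increase $\DD_0$, so~\eqref{eq:scale} gives
\[
c_uP(U_i;B_r(x))\le c_um'(r)+2m(r)E^*(M)/M\qquad\text{for a.e.\ small }r.
\]
As before, $U_i$ satisfies~\eqref{eq:density}, with constants independent of $x$ and $i$. Only finitely many disjoint balls of radius $r_0$ can therefore be centred in the supports of the $u_i$. The claim follows from part~2 of Lemma~\ref{lem:obstacle}.

\textbf{The non-degenerate case, $N\ge3$.} The same counting argument applies directly to~\eqref{eq:density}.

\textbf{The non-degenerate case, $N=2$.} By~\eqref{eq:small} there are finitely many non-zero members. Suppose that one of them, $\cA$, has unbounded support.

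Every non-trivial vertical slice of $1_W$ has variation at least $2$. Hence the slice on $\{x_1=s\}$ vanishes for all $s$ outside a set of finite measure. For almost all such $s$ the precise representative of $1_W$ vanishes at every point of the line \cite[Theorem~3.108]{AFP}, and then the line misses $\supp\cA$ by~\eqref{eq:density}. The same holds for horizontal lines. We can thus find open rectangles $Q$ and $Q'$ with disjoint closures, whose boundaries miss $\supp\cA$, such that $|W\setminus Q|$ is as small as we please and $|W\cap Q'|>0$.

Let $\cB=1_Q\cA$ and $\cC=\cA-\cB$. For small $t$ put $g=f_{\cB^t}-f_\cB$ and $h=G*g=\phi_\cB(\cdot-t)-\phi_\cB$. By~\eqref{eq:expand},
\[
F(\cB^t+\cC)-F(\cA)=2\int(\phi-\phi_\cB)\,g ,
\]
where $\phi$ is the potential of $\cA$. Since $\phi-\phi_\cB$ is harmonic in $Q$, this expression is harmonic in $t$. It is non-negative and vanishes at $t=0$, so it vanishes for all small $t$. Thus $\cB^t+\cC$ is also a split minimiser, with potential $\phi+h$.

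Subtract the two equations~\eqref{eq:EL} for fields supported in $Q'$. The result is that $h$ equals one constant a.e.\ on $S_{u0}\cap Q'$ and another a.e.\ on $S_{v0}\cap Q'$. Its tangential derivative therefore vanishes a.e.\ on $\partial^*W\cap Q'$. If $h^*$ is a harmonic conjugate of $h$ in $Q'$, the Gauss--Green formula gives
\[
\int_{W\cap Q'}|\nabla h|^2=\pm\int_{\partial^*W\cap Q'}h^*\,\partial_\tau h\,d\mathcal H^1=0 .
\]
As $t$ is arbitrary, $D^2\phi_\cB=0$ on $W\cap Q'$, and $\cB$ is screened by~\eqref{eq:crit}. In particular $\phi_\cB$ has compact support in $Q$, so $\int\phi f_\cB=\int f_\cA\phi_\cB=\DD(f_\cB)$. Now~\eqref{eq:expand} with $g=-f_\cB$ gives $F(\cA)=F(\cB)+F(\cC)$. Since $\cC$ is neutral and has small positive mass, this contradicts~\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:exist}
We have $E=E^*$, so $E$ is subadditive. Minimisers exist and have compact support. If some split minimiser of mass $M$ has two or more non-zero members, then some minimiser of mass $M$ has disconnected support.
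\end{lemma}

\begin{proof}
Take a split minimiser and suppose that it has at least two non-zero members. The charges add up to zero, so two of these members satisfy $q_\cA q_\cB\le0$; for $N=2$ all charges vanish. By~\eqref{eq:newton} there is a large $t$ with $I(t)\le0$. Replacing $\cA$ and $\cB$ by $\cA+\cB^t$ gives a split minimiser with one member fewer.

After finitely many steps a single neutral configuration of energy $E^*(M)$ remains. It is disconnected if at least one step was made. Hence $E=E^*$. Every minimiser is then a split minimiser, and Lemma~\ref{lem:bounded} applies to it.
\end{proof}

\subsection{Reduction to a single macrodomain}

\begin{lemma}\label{lem:screen}
Let $\cA+\cB$ be a minimiser, where $\cA$ and $\cB$ have disjoint supports. If $\supp\cB$ meets $O_\cA$, then $\cA$ is screened.
\end{lemma}

\begin{proof}
The harmonic function $I$ has a local minimum at $0$ and is therefore constant near $0$. So $\cA^t+\cB$ is a minimiser for small $t$, with the same values of $\PP$ and $\DD$. By~\eqref{eq:virial} the sum of its multipliers does not depend on $t$. We may write them as $\lambda_u+2\alpha$ and $\lambda_v-2\alpha$, with $\alpha=\alpha(t)$.

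Put $h=\phi_\cA(\cdot-t)-\phi_\cA$, which is harmonic near $\supp\cB$. Subtracting the equations~\eqref{eq:EL} gives $\int f_\cB\Div((\alpha-h)X)=0$ for all $X$ supported near $\supp\cB$. Hence $h=\alpha$ a.e.\ on $\partial^*W_\cB$, and
\[
\int_{W_\cB}|\nabla h|^2=\int_{\partial^*W_\cB}(h-\alpha)\,\partial_\nu h\,d\HN=0 .
\]
It follows that $D^2\phi_\cA=0$ on $W_\cB$, and~\eqref{eq:crit} applies.
\end{proof}

\begin{lemma}\label{lem:slide}
Assume~\eqref{eq:add}, and let $\cA$ and $\cB$ be any minimisers of masses $M_1$ and $M_2$. Let $T$ be the unbounded component of $\{t:\supp\cA\cap\supp\cB^t=\emptyset\}$. Then $\cA+\cB^t$ is a minimiser for all $t\in\overline T$. Moreover, $\cA$ and $\cB$ are screened and have the same multipliers $\lambda_u,\lambda_v$.
\end{lemma}

\begin{proof}
For $t\in T$ we have $F(\cA+\cB^t)=E(M)+I(t)$, so $I\ge0$ on $T$. By~\eqref{eq:newton}, $I$ vanishes on large spheres, and by analyticity on all of $T$. For $t\in\partial T$ the sets $W_\cA$ and $W_{\cB^t}$ are still disjoint up to a null set, and $F(\cA+\cB^t)\le E(M)$ by lower semicontinuity.

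Now take $|t|$ large. Lemma~\ref{lem:screen} shows that $\cA$ and $\cB$ are screened. Near each of the two parts, equation~\eqref{eq:EL} for $\cA+\cB^t$ therefore reduces to the equation for that part alone.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{th:main}]
Write a disconnected minimiser as $\cA+\cB$, with disjoint non-empty supports, so that a point of largest norm lies in $\supp\cB$. This point belongs to $O_\cA$. Transfer to $\cA$ the part of $\cB$ outside $O_\cA$. Since $\partial O_\cA$ misses $\supp\cB$, the supports remain disjoint, and $O_\cA$ is unchanged. Now $\supp\cB\subset O_\cA$. By Lemma~\ref{lem:screen} both parts are neutral and $I(0)=0$. So $E(M)=F(\cA)+F(\cB)$, which together with subadditivity gives~\eqref{eq:add}. The rest of part~2 is contained in Lemma~\ref{lem:slide}.

For part~1 consider all decompositions $M=M_1+\dots+M_k$ into positive masses with $E(M)=\sum E(M_i)$, allowing $k=1$. By subadditivity, $E$ is then additive on every subfamily of the $M_i$. By~\eqref{eq:small}, $k$ is bounded, and we take it maximal. By part~2, every minimiser of mass $M_i$ is then connected.

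Apply Lemma~\ref{lem:slide} with $t\in\partial T$ to minimisers of masses $M_1$ and $M_2$. Their supports meet, so we obtain a connected minimiser of mass $M_1+M_2$. Attaching the other pieces one at a time in the same way gives a connected minimiser of mass $M$.
\end{proof}

\section{Strict subadditivity}\label{sec:strict}

In this section all three surface tensions are positive. By an \emph{outermost point} of a minimiser we mean a point of largest norm in its support.

\subsection{Two macrodomains in contact}

\begin{lemma}\label{lem:half}
Let $a$ be an outermost point of a minimiser $\cA$. Every sequence $r\downarrow0$ has a subsequence along which $\cA(a+r\,\cdot)$ converges in $L^1_{\rm loc}$ to the half-space $\{x\cdot a<0\}$, filled entirely with U or entirely with V.
\end{lemma}

\begin{proof}
By~\eqref{eq:EL}, the rectifiable varifold with weight $\PP(\cA;\cdot)$ has bounded mean curvature. By the monotonicity formula \cite[\S17, \S42]{Sim}, a subsequence of its dilations about $a$ converges to a stationary varifold, with weight $\mu$, for which $x$ lies in the tangent plane at $x$ almost everywhere. Test it with $\eta(|x|)a$, where $\eta$ is a non-increasing cut-off. This gives
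\[
\int\eta'(|x|)\frac{x\cdot a}{|x|}\,d\mu=0 .
\]
Since $\mu$ is supported in $\{x\cdot a\le0\}$, it is supported in $\{x\cdot a=0\}$.

A further subsequence of $\cA(a+r\,\cdot)$ converges to a limit whose variation is at most $C\mu$. The limit is thus constant on each open half-space. It vanishes on $\{x\cdot a>0\}$, and by~\eqref{eq:density} it does not vanish identically.
\end{proof}

\begin{lemma}\label{lem:contact}
Assume~\eqref{eq:add}. Then $c_0=0$ and $c_u\ne c_v$. If $\cA,\cB$ are minimisers of masses $M_1,M_2$ with outermost points $a,b$, then one of them has a blow-up filled with U at its outermost point, and the other has a blow-up filled with V.
\end{lemma}

\begin{proof}
Rotate $\cB$ so that $b$ is a negative multiple of $a$, and put $t=a-b$. The balls $\overline B_{|a|}(0)$ and $\overline B_{|b|}(t)$ contain the supports of $\cA$ and $\cB^t$ and meet only at $a$. So $t\in\overline T$, and $\cC=\cA+\cB^t$ is a minimiser by Lemma~\ref{lem:slide}. Also $\PP(\cC;\cdot)=\PP(\cA;\cdot)+\PP(\cB^t;\cdot)$.

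Along some sequence $r\downarrow0$ the two parts blow up at $a$ to complementary half-spaces, filled with phases $k,l\in\{u,v\}$. Passing to a subsequence, choose $\rho\in(\frac12,1)$ such that the traces on $\partial B_\rho$ converge as well. Replace $\cC$ in $B_{\rho r}(a)$ by the limit configuration. Let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$ and set $d_{kk}=0$. Then~\eqref{eq:almost} gives
\[
\PP(\cC;B_{\rho r}(a))\le\bigl(d_{kl}+o(1)\bigr)\,\omega_{N-1}(\rho r)^{N-1}.
\]
Lower semicontinuity, applied to each part separately, gives
\[
\PP(\cC;B_{\rho r}(a))\ge\bigl(d_{k0}+d_{l0}-o(1)\bigr)\,\omega_{N-1}(\rho r)^{N-1}.
\]
Hence $d_{k0}+d_{l0}\le d_{kl}$, which forces $k\ne l$ and $c_0=0$. If $c_u=c_v$, we could exchange the two phases in $\cB$ and obtain $k=l$.
\end{proof}

\subsection{The case $d_{uv}=d_{u0}+d_{v0}$}

It remains to treat
\begin{equation}\label{eq:case}
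c_0=0,\qquad c_u>0,\qquad c_v>0,\qquad c_u\ne c_v .
\end{equation}
We do not use the ordering of $c_u$ and $c_v$ below, so U and V play symmetric roles.

Let $(1_U,1_V)$ be a minimiser and let $U'$ differ from $U$ in a small ball. Apply~\eqref{eq:almost} to the pairs $(U'\setminus V,V)$ and $(U,V\setminus U')$, and use $P(U'\setminus V)+P(V\setminus U')\le P(U')+P(V)$. This gives
\[
P(U)\le P(U')+\Lambda'|U\triangle U'| .
\]
So $U$, and likewise $V$, is an almost minimiser of the perimeter. The regularity theory for such sets \cite[Chapters~21, 26 and~28]{Mag} gives the following.
\begin{itemize}
\item We may take $U$ open with $\partial U=\overline{\partial^*U}$. Both $U$ and its complement have positive lower density at each point of $\partial U$, and $P(U;B_r(x))\le Cr^{N-1}$.
\item The set $\partial^*U$ is relatively open in $\partial U$. It is a $C^{1,\alpha}$ hypersurface with bounded mean curvature, and hence locally a $W^{2,p}$ graph for all $p<\infty$.
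\item The singular set $\partial U\setminus\partial^*U$ is empty for $N\le7$ and has dimension at most $N-8$ otherwise.
\item A point of $\partial U$ at which some blow-up of $U$ is a half-space lies in $\partial^*U$. By the proof of Lemma~\ref{lem:half}, it is enough that the blow-up is contained in a half-space.
\end{itemize}

The key step is that a piece of U-surface on which the field vanishes cannot end at the V-phase.

\begin{lemma}\label{lem:outer}
Assume~\eqref{eq:case}, and consider a minimiser with $\lambda_u,\lambda_v>0$. Let $a\in\partial^*U\setminus\overline V$ be a point near which $\phi$ vanishes outside $U$. Let $\Sigma$ be the connected component of $\partial^*U$ that contains $a$. Then $\phi$ and $\nabla\phi$ vanish on $\Sigma$, and $\HN(\Sigma\cap\overline V)=0$.
\end{lemma}

We postpone the proof to Section~\ref{sec:outer}.

\begin{proof}[Proof of part 3 of Theorem~\ref{th:main}]
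Suppose that~\eqref{eq:add} holds, and take $\cA,\cB,a,b$ as in Lemma~\ref{lem:contact}. Then~\eqref{eq:case} holds. After renaming, $a\in\partial^*U_\cA\setminus\overline{V_\cA}$ and $b\in\partial^*V_\cB\setminus\overline{U_\cB}$. By Lemma~\ref{lem:slide} both minimisers are screened and share their multipliers.

Near $a$ the complement of $\overline{U_\cA}$ lies in $O_\cA$, where $\phi_\cA=0$. So~\eqref{eq:EL} reads $c_uH=\lambda_u$ there, with $H$ the sum of the principal curvatures. Comparison with the enclosing sphere gives $\lambda_u>0$. In the same way $\lambda_v>0$.

\textbf{Step 1: a closed surface.} Apply Lemma~\ref{lem:outer} to $\cA$. The complement of the singular set of $\partial U_\cA$ is simply connected, and $\Sigma$ is a connected, relatively closed hypersurface in it. So $\Sigma$ divides it into two components. Let $\Omega$ be the bounded one. It has finite perimeter, and $\partial^*\Omega=\Sigma$ up to a null set. The phase U lies on the side of $\Omega$ at $a$, and therefore all along $\Sigma$.

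By Lemma~\ref{lem:outer}, $c_uH=\lambda_u$ almost everywhere on $\Sigma$. Apply the tangential divergence theorem to the field $x$. The singular set can be cut off, since it is $\mathcal H^{N-2}$-null and the area in $B_r$ is $O(r^{N-1})$. We find
\begin{equation}\label{eq:mink}
(N-1)c_u\HN(\Sigma)=N\lambda_u|\Omega| .
\end{equation}

\textbf{Step 2: cutting along $\Sigma$.} Let $\cA'=1_\Omega\cA$. Since $\phi_\cA$ and $\nabla\phi_\cA$ vanish on $\Sigma$, we have $-\Delta(1_\Omega\phi_\cA)=f_{\cA'}$. So $\cA'$ is neutral, with potential $1_\Omega\phi_\cA$ and some mass $M_1'>0$, and the Coulomb energies of $\cA'$ and $\cA-\cA'$ add up to that of $\cA$. On $\Sigma$ the outer trace of $u$ and the inner trace of $v$ vanish, so $P(U)$ and $P(V)$ also split additively. As $c_0=0$,
\[
F(\cA)=F(\cA')+F(\cA-\cA').
\]
Construct $\cB'$, of mass $M_2'$, in the same way with U and V exchanged. With $M'=M_1'+M_2'$ and $E(0)=0$, subadditivity gives
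\[
E(M)\ge F(\cA')+F(\cB')+E(M-M')\ge E(M')+E(M-M')\ge E(M).
\]
Hence $\cA'$ and $\cB'$ are minimisers, and $E(M')=E(M_1')+E(M_2')$. By Lemma~\ref{lem:slide} they share their multipliers. The curvatures at $a$ and $b$ show that these are again $\lambda_u$ and $\lambda_v$.

\textbf{Step 3: the contradiction.} By~\eqref{eq:virial} for $\cA'$, by~\eqref{eq:mink}, and because $|\Omega|\ge2M_1'$,
\[
N(\lambda_u+\lambda_v)M_1'>(N-1)c_u\HN(\Sigma)=N\lambda_u|\Omega|\ge2N\lambda_uM_1' .
\]
So $\lambda_v>\lambda_u$. The same computation for $\cB'$ gives $\lambda_u>\lambda_v$. This contradiction proves~\eqref{eq:strict}, and by part~2 all minimisers are connected.

Finally, apply the proof of Lemma~\ref{lem:compact} to a minimising sequence in $K_1$. By Lemma~\ref{lem:exist} the limit has only one non-zero member. Suitable translates converge to it in $L^1_{\rm loc}$ without loss of volume, and hence in $L^1$.
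\end{proof}

\subsection{Continuation of the outer surface}\label{sec:outer}

We need Caffarelli's theorem on the obstacle problem~\cite{Caf}, in the version for variable coefficients proved in \cite{FGS1} and \cite[Theorem~1.1]{FGS2}. For $n=1$ it is elementary.

\begin{theorem}[\cite{Caf,FGS1,FGS2}]\label{th:caf}
On a ball in $\R^n$ let $\mathbb L\in W^{1,p}$, $p>n$, be a symmetric, uniformly elliptic matrix field, and let $\beta$ be positive and H\"older continuous. Let $w\ge0$ solve
\begin{equation}\label{eq:obst}
\Div(\mathbb L\nabla w)=\beta\,1_{\{w>0\}} .
\end{equation}
Then $\partial\{w>0\}$ is a Lebesgue null set. Suppose that $\{w=0\}$ has positive upper density at a point $y\in\partial\{w>0\}$. Then near $y$ the set $\{w>0\}$ is one side of a $C^1$ hypersurface. Moreover, $r^{-2}w(y+rx)\to c\,(x\cdot e)_+^2$ locally uniformly as $r\downarrow0$, where $c>0$ and $e$ is the inner normal at $y$.
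\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Let $\Sigma_0$ be the set of points of $\Sigma\setminus\overline V$ near which $\phi$ vanishes outside $U$. It contains $a$. By unique continuation for harmonic functions it is open and closed in $\Sigma\setminus\overline V$. We shall show that it is dense in $\Sigma$.

\textbf{Step 1: the equations near a contact point.} Let $x_0\in\Sigma\cap\overline{\Sigma_0}\cap\overline V$. Then $\phi(x_0)=0$ and $\nabla\phi(x_0)=0$. The blow-ups of $V$ at $x_0$ lie in a half-space, so $x_0\in\partial^*V$. In suitable coordinates $x=(x',x_N)$ we have, near $x_0$,
\[
U=\{x_N<g_-(x')\},\qquad V=\{x_N>g_+(x')\},\qquad w:=g_+-g_-\ge0,
\]
with $g_\pm\in W^{2,p}$ for all $p<\infty$. Write $\MM g=\Div\bigl(\nabla g/\sqrt{1+|\nabla g|^2}\bigr)$ and $\phi_\pm(x')=\phi(x',g_\pm(x'))$. Equation~\eqref{eq:EL} gives
\begin{gather}
c_u\MM g_-=2\phi_--\lambda_u,\qquad c_v\MM g_+=2\phi_++\lambda_v\qquad\text{on }\{w>0\},\label{eq:sep}\\
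c_u\MM g_-+c_v\MM g_+=\lambda_v-\lambda_u+2\phi_-+2\phi_+\qquad\text{a.e.}\label{eq:sum}
\end{gather}
The second equation comes from vertical fields that move both graphs together.

Almost everywhere on $\{w=0\}$ we have $\MM g_+=\MM g_-$. Hence $w$ solves~\eqref{eq:obst}, where $\mathbb L$ is the average of the Hessian of $p\mapsto\sqrt{1+|p|^2}$ over the segment from $\nabla g_-$ to $\nabla g_+$, and
\[
\beta=\frac{\lambda_u-2\phi_-}{c_u}+\frac{\lambda_v+2\phi_+}{c_v}.
\]
Since $\lambda_u,\lambda_v>0$, the function $\beta$ is positive near $x_0'$.

Let $\omega$ be the projection of $\Sigma_0$ in this chart. It is a union of components of $\{w>0\}$, and $\phi$ vanishes between the two graphs over $\omega$. As $w$ and $\nabla w$ vanish on $\partial\omega$, the functions $w1_\omega$ and $w':=w-w1_\omega$ belong to $W^{2,p}$ and also solve~\eqref{eq:obst}.

\textbf{Step 2: a dichotomy.} Suppose that $\Sigma_0$ is not dense. Since $\Sigma$ is connected, some $x_0\in\Sigma$ lies in the closures of both $\Sigma_0$ and $\Sigma\setminus\overline{\Sigma_0}$. Necessarily $x_0\in\overline V$, and Step~1 applies. Choose a small ball outside $\overline\omega$ that touches $\partial\omega$. By Theorem~\ref{th:caf} for $w1_\omega$, near the point of contact $\omega$ is one side of a $C^1$ hypersurface $\gamma$.

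Either $w'$ vanishes near some point of $\gamma$, or $\gamma\subset\partial\{w'>0\}$. In the second case Theorem~\ref{th:caf} applies to $w'$, because $w'=0$ on $\omega$. So near some point of $\gamma$ one of the following holds:
\begin{itemize}
\item[(A)] $w=0$ on the other side of $\gamma$;
\item[(B)] $w>0$ on the other side of $\gamma$.
\end{itemize}
We choose new coordinates centred at the corresponding point of $\Sigma$, such that $\nabla g_\pm(0)=0$ and $e_1$ is the inner normal of $\omega$ at $0$. Step~1 holds in these coordinates as well.

\textbf{Step 3: (A) is impossible.} Since $|\nabla g_\pm|\le C|x'|^{2/3}$, equation~\eqref{eq:sum} has the form
\[
\Delta(c_ug_-+c_vg_+)=\lambda_v-\lambda_u+O(|x'|)+\Div O(|x'|^2).
\]
By the pointwise Schauder estimate, $c_ug_-+c_vg_+=Q+o(|x'|^2)$ for a quadratic form $Q$. By Theorem~\ref{th:caf}, $w=c\,(x_1)_+^2+o(|x'|^2)$ with $c>0$. Hence $r^{-2}g_\pm(r\,\cdot)$ converge locally uniformly to functions $Q_\pm$. On $\{x_1>0\}$ these agree with quadratic forms $P_\pm$. However,
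\begin{equation}\label{eq:notpoly}
Q_++Q_-=d_{uv}^{-1}\bigl(2Q+(c_u-c_v)\,c\,(x_1)_+^2\bigr)\quad\text{is not a polynomial near }0,
\end{equation}
because $c_u\ne c_v$. We show that the vanishing of $\phi$ over $\omega$ contradicts this.

Put $\psi=\phi-\frac12x_N|x_N|$ and $\psi_r=r^{-3}\psi(r\,\cdot)$, and let $\sigma$ be the surface measure on $\{x_N=0\}$. We have $\Delta\psi=(v-1_{\{x_N>0\}})-(u-1_{\{x_N<0\}})$. In $B_2$, therefore,
\[
|\Delta\psi_r|\le Cr^{-1}1_{\{|x_N|\le Cr\}},\qquad\Delta\psi_r\rightharpoonup-(Q_++Q_-)\sigma .
\]
In particular the integral of $|\Delta\psi_r|$ over any ball of radius $\rho$ in $B_2$ is at most $C\rho^{N-1}$.

Let $k(r)=1+\sup_{B_1}|\psi_r|$. Since $k\ge1$, there is a sequence $r\downarrow0$ with $k(2r)\le2k(r)$. Along it the functions $\psi_r/k(r)$ are bounded by $16$ in $B_2$. By the bound on their Laplacians they are locally uniformly H\"older continuous. Passing to a subsequence, $\psi_r/k(r)\to\psi_0$ locally uniformly and $1/k(r)\to\theta$, where
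\begin{equation}\label{eq:limit}
\theta+\sup_{B_1}|\psi_0|=1,\qquad\Delta\psi_0=-\theta(Q_++Q_-)\sigma\quad\text{in }B_2 .
\end{equation}

Let $B'=B_{1/2}(e_1)$. For small $r$ the ball $rB'$ projects into $\omega$. In it $\phi$ and $\nabla\phi$ vanish on $\partial V$, so $\Delta(v\phi)=v$. The functions $r^{-3}\bigl(v\phi-\frac12(x_N)_+^2\bigr)(r\,\cdot)$ differ from $v(r\,\cdot)\psi_r$ by $O(r)$, and their Laplacians converge to $-P_+\sigma$ in $B'$. Consequently
\[
\Delta\bigl(1_{\{x_N>0\}}\psi_0\bigr)=-\theta P_+\sigma\qquad\text{in }B'.
\]
The function $1_{\{x_N>0\}}\bigl(\psi_0+\theta x_NP_+-\frac\theta6x_N^3\Delta P_+\bigr)$ is thus harmonic in $B'$. It vanishes in the lower half of $B'$, and hence in all of $B'$. We argue in the same way with $u$ in the lower half-space. As $\psi_0$ is harmonic in each half of $B_2$, we obtain
\[
\psi_0=-\theta\bigl(|x_N|P_\pm-\tfrac16|x_N|^3\Delta P_\pm\bigr)\qquad\text{in }B_2\cap\{\pm x_N>0\}.
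\]
The first identity in~\eqref{eq:limit} now shows that $\theta>0$. The second gives $Q_++Q_-=P_++P_-$ for $|x'|<2$, contrary to~\eqref{eq:notpoly}.

\textbf{Step 4: (B) is impossible.} Here $\{w=0\}=\gamma$ is a null set. So both equations~\eqref{eq:sep} hold in a full neighbourhood of $0$, and $g_\pm\in C^{3,\alpha}$ for all $\alpha<1$. Since $\nabla w=0$ on $\gamma$, we have $D^2w(0)=\beta(0)\,e_1\otimes e_1$.

We claim that $g_-|_\omega$ extends to a real-analytic function $\hat g$ near $0$. On $\omega$ it solves $c_u\MM g_-=-\lambda_u$. For $N=2$ its graph is a circular arc, and the claim is clear. For $N\ge3$, Lemma~\ref{lem:analytic} shows that $\gamma$ and $g_-|_\gamma$ are analytic. The claim then follows from Morrey's theorem~\cite{Mor}: a $C^{2,\alpha}$ solution of an analytic elliptic equation is analytic, and it extends analytically across any analytic part of the boundary on which its Dirichlet data are analytic.

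By the Cauchy--Kovalevskaya theorem there is an analytic solution $\hat\phi$ of $-\Delta\hat\phi=1$ near $0$ with zero Cauchy data on the graph of $\hat g$. The difference $\phi-\hat\phi$ is harmonic in $U$ and has zero Cauchy data on the part of $\partial U$ over $\omega$. So $\phi=\hat\phi$ in $\overline U$ near $0$. Then $g_-$ solves the analytic equation
\[
c_u\MM g_-=2\hat\phi(x',g_-)-\lambda_u
\]
in a full neighbourhood of $0$. It is therefore analytic, and equal to $\hat g$. Thus $\phi$ has zero Cauchy data on all of $\partial U$ near $0$, and it vanishes between the graphs on both sides of $\gamma$. Both sides then belong to $\omega$, a contradiction.

\textbf{Step 5: conclusion.} The set $\Sigma_0$ is dense, so $\phi$ and $\nabla\phi$ vanish on $\Sigma$. Step~1 applies at every point of $\Sigma\cap\overline V$, and in each chart $\{w=0\}=\partial\{w>0\}$. This is a null set by Theorem~\ref{th:caf}.
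\end{proof}

\section{Discussion and conclusions}

When all three surface tensions are positive, the model predicts complete macro-phase separation: at every mass and in every dimension, a ground state has exactly one macrodomain. The proof needs no knowledge of the pattern inside the macrodomain, and it gives none. Connectedness refers to the closed support, as in~\cite{GP}.

One question is left open. If $d_{u0}=0$ or $d_{v0}=0$, we have shown that a connected minimiser exists and that disconnected ones exist exactly when~\eqref{eq:add} holds. On the line this does happen~\cite{GP}. We have not decided whether it ever happens for $N\ge2$. In this case contact between two screened bodies brings no gain, so an answer seems to require a quantitative comparison of morphologies such as those computed in~\cite{DSX}.

\appendix
\section{Analyticity of a contact line}\label{app}

In case (B) the two interfaces are tangent along $\gamma$, and the usual analyticity theorems for transmission problems do not apply. We prove analyticity only in the directions along $\gamma$, which is all that Step~4 uses. Let $n=N-1\ge2$.

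\begin{lemma}\label{lem:analytic}
Near the origin let $g_-\le g_+$ be of class $C^{3,\alpha}$ and $\phi$ of class $C^{1,\alpha}$, for all $\alpha<1$. Assume that these functions and their gradients vanish at the origin, and that
\[
\Delta\phi=1_{\{x_N>g_+\}}-1_{\{x_N<g_-\}},\qquad\MM g_\pm=a_\pm+b_\pm\phi(x',g_\pm)
\]
with constants $a_\pm,b_\pm$. Assume also that the zero set $\gamma$ of $w=g_+-g_-$ is a $C^1$ hypersurface and that $D^2w(0)=\beta_0\,e_1\otimes e_1$ with $\beta_0>0$. Then $\gamma$ and $g_-|_\gamma$ are real-analytic near $0$.
\end{lemma}

\begin{proof}
We describe the solution in a family of coordinate systems that slide along $\gamma$, and apply the analytic implicit function theorem to the sliding parameter.

\textbf{Step 1: rescaling.} For small $r>0$ replace $g_\pm$ by $r^{-2}g_\pm(r\,\cdot)$ and $\phi$ by $r^{-1}\phi(r\,\cdot)$, keeping the names. With $\mathcal A(p)=p/\sqrt{1+r^2|p|^2}$ the equations become
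\begin{equation}\label{eq:resc}
\Delta\phi=r\bigl(1_{\{x_N>rg_+\}}-1_{\{x_N<rg_-\}}\bigr),\qquad\Div\mathcal A(\nabla g_\pm)=a_\pm+rb_\pm\phi(x',rg_\pm).
\end{equation}
As $r\to0$, on bounded sets $g_\pm$ converge in $C^{3,\alpha}$ to quadratic forms, $w\to\frac12\beta_0x_1^2$, and $\phi\to0$ in $C^{1,\alpha}$. For small $r$ the set $\{\partial_1w=0\}$ is a graph over $\{x_1=0\}$. It contains $\gamma$ and therefore coincides with it.

\textbf{Step 2: coordinates.} Let $B$ be the unit ball of $\R^n$, and write $y=(y_1,y'')$. Fix $\chi\in C_c^\infty(B)$ with $\chi(0)=1$. For small $\tau\in\R^{n-1}$ define $X=X^\tau$ on $\overline B$ by
\begin{equation}\label{eq:X}
X(y)=\bigl(\xi(y),\,y''+\chi(y)\tau\bigr),
\end{equation}
where $\xi$ is determined by $\partial_1w(X(y))=\beta_0y_1$. This map is $C^{2,\alpha}$-close to the identity and sends $\{y_1=0\}$ into $\gamma$. Put
\[
h=g_-\circ X,\qquad p^\pm=(\nabla g_\pm)\circ X,\qquad\text{so that}\qquad p_1^+=p_1^-+\beta_0y_1 .
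\]
Both $w\circ X$ and $p^+-p^-$ vanish on $\{y_1=0\}$. Integrating twice in $y_1$ gives $w\circ X=\frac12\beta_0y_1^2\,m$, where
\begin{equation}\label{eq:m}
m(y)=\frac2{\beta_0}\int_0^1\!\!\int_0^1s\;\partial_1(p^+-p^-)(sty_1,y'')\cdot\partial_1X(sy_1,y'')\,dt\,ds .
\end{equation}
The function $m$ is $C^{1,\alpha}$-close to $1$.

Fix a smooth convex domain $Z$ with $B\times(-1,1)\subset Z\subset B\times(-2,2)$. Fix also $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$. On $\overline Z$ define
\begin{equation}\label{eq:Phi}
\Phi(y,y_N)=\zeta(y_N)\bigl(X(y),\,rh(y)+m(y)y_N\bigr)+\bigl(1-\zeta(y_N)\bigr)(y,y_N),
\end{equation}
and put $\Psi=\phi\circ\Phi$. The map $\Phi$ is $C^{1,\alpha}$-close to the identity. With $\ell(y)=\frac12r\beta_0y_1^2$, the preimages of $\{x_N<rg_-\}$ and $\{x_N>rg_+\}$ are $\{y_N<0\}$ and $\{y_N>\ell\}$. These two sets do not depend on $\tau$.

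\textbf{Step 3: an analytic system.} Let $D=(\nabla X)^{-T}\nabla$, let $J=\det\nabla\Phi$, and put $\Psi^-(y)=\Psi(y,0)$ and $\Psi^+(y)=\Psi(y,\ell(y))$. We differentiate the second equation in~\eqref{eq:resc} and change variables. This gives
\begin{align}
D\cdot\bigl(\mathcal A'(p^\pm)Dp_k^\pm\bigr)&=rb_\pm D_k\Psi^\pm&&\text{in }B,\quad k=1,\dots,n,\label{eq:s1}\\
D\cdot Dh&=D\cdot p^-&&\text{in }B,\label{eq:s2}\\
\Div\bigl(J(\nabla\Phi^T\nabla\Phi)^{-1}\nabla\Psi\bigr)&=rJ\bigl(1_{\{y_N>\ell\}}-1_{\{y_N<0\}}\bigr)&&\text{in }Z.\label{eq:s3}
\end{align}
Fix $\alpha\in(0,1)$ and regard this as a system for the unknown
\[
z=(\xi,\ p_1^-,\dots,p_n^-,\ p_2^+,\dots,p_n^+,\ h,\ \Psi)\in C^{2,\alpha}(\overline B)^{2n+1}\times C^{1,\alpha}(\overline Z).
\]
For a general $z$ we define $p_1^+:=p_1^-+\beta_0y_1$, and we define $X$, $m$ and $\Phi$ by \eqref{eq:X}--\eqref{eq:Phi}. We apply to~\eqref{eq:s3} the inverse of the Dirichlet Laplacian of $Z$, which maps $\Div C^{\alpha}+L^\infty$ boundedly into the space $C_0^{1,\alpha}(\overline Z)$ of functions with zero boundary values. The system then reads
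\[
\mathcal F(z,\tau)=0\qquad\text{in }C^\alpha(\overline B)^{2n+1}\times C_0^{1,\alpha}(\overline Z).
\]
The map $\mathcal F$ is analytic. Indeed, it is composed of bounded affine maps and of products, inverses and square roots in H\"older algebras.

Let $z^\tau$ be the solution constructed in Step~2. Its boundary values do not depend on $\tau$. For $\xi$, $p^\pm$ and $h$ this is because $X^\tau=X^0$ outside $\supp\chi$. The identity $w\circ X=\frac12\beta_0y_1^2m$ shows that $m$ does not depend on $\tau$ there either, and so neither does $\Phi$ on $\partial Z$. Moreover $z^\tau\to z^0$ in norm as $\tau\to0$, since the convergence is uniform and the family is bounded for a larger H\"older exponent.

\textbf{Step 4: invertibility.} Consider $\partial_z\mathcal F(z^0,0)$ on variations $\dot z$ with zero boundary values. As $r\to0$ it converges in operator norm to the corresponding operator at $r=0$. There $X$ and $\Phi$ are the identity, $p^\pm$ are linear, and $\Psi=0$. At $r=0$ the linearisation of~\eqref{eq:s3} is $\dot\Psi$, and that of~\eqref{eq:s1} is
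\[
\Delta\dot p_k^\pm-(\partial_1p_k^\pm)\,\Delta\dot\xi .
\]
Since $\dot p_1^+=\dot p_1^-$, the difference of the two rows with $k=1$ is $-\beta_0\Delta\dot\xi$. This determines $\dot\xi$, and the remaining rows then determine all $\dot p_k^\pm$. The linearisation of~\eqref{eq:s2} is $\Delta\dot h$ plus terms in $\dot\xi$ and $\dot p^-$, which determines $\dot h$. By Schauder theory the operator is an isomorphism at $r=0$, and hence for small $r$.

Fix such an $r$. By the analytic implicit function theorem, including its uniqueness statement, $\tau\mapsto z^\tau$ is analytic near $0$. Now evaluate at $y=0$. The points $X^\tau(0)=(\xi^\tau(0),\tau)$ parametrise $\gamma$ as an analytic graph, and $g_-(X^\tau(0))=h^\tau(0)$ is analytic in $\tau$.
\end{proof}

\end{document}
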